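\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{On separable categoricity up to perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Ben Yaacov's Ryll-Nardzewski theorem for
  an arbitrary perturbation system in continuous logic, and of the
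  uniqueness theorem for approximately saturated models on which it
  rests.
  The witnesses to approximate saturation are left outside the two
  models under comparison.
  Compactness yields a perturbation between two sequences of such
  witnesses, and the models are recovered as their sets of cluster
  points.
  This removes the induction on the length of tuples and both
  successive approximation arguments from the original proof.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we give a new proof of the main result of
\cite{BY08}, which describes in terms of type spaces when a complete
countable continuous theory has only one separable model up to
arbitrarily small perturbations.
The result is Theorem~3.5 there and Theorem~\ref{thm:RN} below.
We prove it in full generality, starting from the definition of a
perturbation system.

The difficulty is that approximate saturation only provides a point
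of the model \emph{near} a realisation of a perturbed type, over
parameters \emph{near} the given ones.
The realisation and the new parameters may both lie outside the
model.
The proof in \cite{BY08} brings them inside in three stages:
an induction leading from $1$-types to $n$-types (Lemma~2.3),
the construction of a Cauchy sequence of approximate realisations
(Lemma~2.5), and an application of the latter to the parameters
(Proposition~2.6).
It then builds two sequences of finite mappings with summable errors,
and shows that they converge to mutually inverse limits
(Proposition~2.7).

We observe that the witnesses may stay outside.
To compare two separable models $M$ and $N$ it is enough to find, in a
common elementary extension, a perturbation $u_i \mapsto v_i$ between
two sequences whose sets of cluster points are $M$ and $N$.
A perturbation is uniformly continuous in both directions, so its
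continuous extension carries the first set of cluster points onto the
second.
By compactness only finite pieces of the sequences are needed, and
these pieces need not extend one another, even approximately.
They are obtained by applying the definition of approximate
saturation to one $1$-type at a time.
The three preparatory stages thus disappear, as do the estimates for
convergence and for invertibility.
For the converse implication we follow \cite{BY08} in combining a
L\"owenheim-Skolem argument with the omitting types theorem, but
arrange the former so that this direction, too, no longer depends on
those stages.

Two of our ingredients are borrowed from elsewhere.
The use of open conditions in a metric back-and-forth, in place of
the summable errors of \cite[Facts~1.4 and~1.5]{BU07}, comes from Ben
Yaacov's treatment of Fra\"iss\'e limits \cite{BY15}.
It is implemented there through a calculus of approximate isometries,
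which we do not need, and its relevance to uniqueness up to small
error is already anticipated there.
Back-and-forth along sequences all of whose tails are dense is used by
Ben Yaacov, Doucha, Nies and Tsankov \cite[Section~3]{BDNT}, with
sequences lying in the structures themselves.
Our contribution is the use of external sequences, obtained by
compactness, and of their cluster points.
The other closely related work is that of Hanson \cite{Han}, who
extends the theorem of \cite{BY08} to distortion systems, by way of a
metric on types over parameters and the associated weakly atomic
types.
We do not treat that more general setting.

\medskip

In Section~\ref{sec:Pert} we recall what a perturbation system is and
derive the four elementary properties we use.
Section~\ref{sec:BF} contains the back-and-forth argument, and in
Section~\ref{sec:RN} we deduce the theorem.

\medskip

Our conventions for continuous logic are those of \cite{BU10,BBHU};
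in particular, structures are complete.
Tuples are finite and carry the maximum metric, and
$a_{<n} = (a_0,\ldots,a_{n-1})$.
Type spaces carry the logic topology, in which they are compact.
We use freely the fact that the types realised in a model containing
$\bar a$ are dense in $\tS_n(\bar a)$.
We also use the Tarski-Vaught test: the closure of a subset $A$ of a
structure is an elementary substructure provided that every formula
$\varphi(y)$ over $A$ has the same infimum on $A$ as on the whole
structure.

\section{Perturbations of tuples}
\label{sec:Pert}

Fix a continuous theory $T$.
The following is the definition from \cite{BY08}, with the auxiliary
notion of a perturbation radius written out.

\begin{dfn}
  \label{dfn:System}
  Suppose that for each real $r \geq 0$ and each $n \in \bN$ we are
  given a closed, reflexive and symmetric relation
  $\fp_n(r) \subseteq \tS_n(T)^2$.
  For $n$-tuples in models of $T$, write
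  \[
    \bar a \sim_r \bar b
    \quad \Longleftrightarrow \quad
    \bigl( \tp(\bar a), \tp(\bar b) \bigr) \in \fp_n(r).
  \]
  A mapping $f$ is a \emph{$\fp(r)$-perturbation} if
  $\bar a \sim_r f(\bar a)$ for every tuple $\bar a$ in its domain.
  We call $\fp$ a \emph{perturbation system} if:
  \begin{itemize}
  \item[(a)] $\fp_n(r) \circ \fp_n(s) \subseteq \fp_n(r+s)$.
  \item[(b)] $\fp_n(r) = \bigcap_{s>r} \fp_n(s)$, and $\fp_n(0)$ is
    the diagonal.
  \item[(c)] Whenever $(p,q) \in \fp_n(r)$, some
    $\fp(r)$-perturbation of one model of $T$ into another takes a
    realisation of $p$ to a realisation of $q$.
  \end{itemize}
  Two models are \emph{$\fp$-isomorphic} if for every $\eps > 0$ there
  is a bijective $\fp(\eps)$-perturbation between them.
  By symmetry, its inverse is then a $\fp(\eps)$-perturbation too.
\end{dfn}

From now on $\fp$ is a perturbation system, and tuples lie in an
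$\aleph_1$-saturated model $\fC \models T$ unless stated otherwise.
Since $\fp_n(r)$ is closed, the relation $\bar x \sim_r \bar y$ is
defined by a partial type.
In particular it is preserved under metric limits.

\begin{lem}
  \label{lem:Basic}
  Let $r \geq 0$ and $\eta > 0$.
  \begin{enumerate}
  \item The relation $\bar a \sim_r \bar b$ is preserved when
    coordinates are permuted, repeated or deleted in the same way on
    both sides.
    If it holds and $a_i = a_j$, then $b_i = b_j$.
  \item If $\bar a \sim_r \bar b$, then for every $\bar c$ there is
    $\bar e$ such that $\bar a \bar c \sim_r \bar b \bar e$.
  \item There is $\delta > 0$ such that $aa' \sim_r bb'$ and
    $d(a,a') \leq \delta$ imply $d(b,b') < \eta$.
  \item For all sufficiently small $\delta > 0$,
    $aa' \sim_\delta bb'$ implies $d(b,b') < d(a,a') + \eta$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Suppose $\bar a \sim_r \bar b$.
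  By (c) there are a $\fp(r)$-perturbation $f\colon M \to N$ and
  $\bar a^* \in M$ with $\bar a^* \equiv \bar a$ and
  $f(\bar a^*) \equiv \bar b$.
  Item (i) depends only on types and is clear for $\bar a^*$ and
  $f(\bar a^*)$.

  For (ii), consider the set of types $p(\bar x,\bar y)$ which are
  $\fp(r)$-related to some $q(\bar x,\bar y)$ extending $\tp(\bar b)$.
  It is closed, being a projection of a compact set, and it contains
  $\tp(\bar a^* \bar c^*)$ for every $\bar c^* \in M$ of the length of
  $\bar c$.
  Such types are dense among the extensions of $\tp(\bar a)$, so the
  set contains $\tp(\bar a \bar c)$.
  Let $\bar e$ realise $q(\bar b,\bar y)$ for a corresponding $q$.

  For (iii) and (iv), write $d^p$ for the value of $d(x,y)$ at a
  $2$-type $p$, and consider the compact sets
  \begin{gather*}
    \bigl\{ (p,q) \in \fp_2(r) : d^p \leq \delta,\ d^q \geq \eta \bigr\},
    \\
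    \bigl\{ (p,q) \in \fp_2(\delta) : d^q \geq d^p + \eta \bigr\}.
  \end{gather*}
  As $\delta \searrow 0$ they decrease to the empty set, by (i) and by
  (b) respectively.
  Hence both are empty for small $\delta$.
\end{proof}

\section{Back and forth up to perturbation}
\label{sec:BF}

We keep the notation and the notion of saturation of \cite{BY08}.

\begin{ntn}
  Let $p = \tp(\bar c/\bar a) \in \tS_n(\bar a)$ and $\eps > 0$.
  A tuple $\bar b$ realises
  $p^{\fp(\eps)}(\bar x^\eps,\bar a^\eps)$ if there are
  $\bar c',\bar a'$ in $\fC$ such that
  \[
    \bar c \bar a \sim_\eps \bar c' \bar a', \qquad
    d(\bar c',\bar b) \leq \eps, \qquad
    d(\bar a',\bar a) \leq \eps.
  \]
  These are closed conditions on $\tp(\bar b \bar c' \bar a'/\bar a)$.
  By projection, the types over $\bar a$ of such tuples $\bar b$ form
  a closed set
  $[p^{\fp(\eps)}(\bar x^\eps,\bar a^\eps)] \subseteq \tS_n(\bar a)$,
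  which does not depend on the choice of $\bar c$ or of $\fC$.
\end{ntn}

\begin{dfn}
  A model $M$ is \emph{$\fp$-approximately $\aleph_0$-saturated} if it
  contains a realisation of $p^{\fp(\eps)}(x^\eps,\bar a^\eps)$
  whenever $\bar a \in M$, $p \in \tS_1(\bar a)$ and $\eps > 0$.
\end{dfn}

\begin{prp}
  \label{prp:Unique}
  If $M \equiv N$ are separable, $\fp$-approximately
  $\aleph_0$-saturated models of $T$, then they are $\fp$-isomorphic.
\end{prp}
\begin{proof}
  We may take $\fC$ to be an elementary extension of both $M$ and $N$.
  Fix $\eps > 0$.
  Call a pair $(a_{<n},b_{<n}) \in M^n \times N^n$ \emph{good} if
  there are $s < \eps$ and \emph{witnesses}
  $u_{<n},v_{<n} \in \fC^n$ such that
  \[
    u_{<n} \sim_s v_{<n}, \qquad
    d(u_i,a_i) < 2^{-i}, \quad d(v_i,b_i) < 2^{-i}
    \quad (i < n).
  \]
  The empty pair is good.

  \smallskip
  \emph{Extension.}
  We claim that if $(a_{<n},b_{<n})$ is good, then for every
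  $a_n \in M$ there is $b_n \in N$ such that
  $(a_{\leq n},b_{\leq n})$ is good.

  Take $s$ and witnesses as above, and let $u_n = a_n$.
  By Lemma~\ref{lem:Basic}(ii) there is $v_n$ with
  $u_{\leq n} \sim_s v_{\leq n}$.
  Choose $\eta > 0$ with $d(v_i,b_i) + 2\eta < 2^{-i}$ for all $i<n$,
  and then $0 < \delta < \min\{\eta, \eps - s, 2^{-n}\}$ as in
  Lemma~\ref{lem:Basic}(iv).
  The saturation of $N$, applied to $\tp(v_n/b_{<n})$, gives
  $b_n \in N$ and $v_n', b_{<n}'$ in $\fC$ such that
  \[
    v_n b_{<n} \sim_\delta v_n' b_{<n}', \qquad
    d(v_n',b_n) \leq \delta, \qquad
    d(b_{<n}',b_{<n}) \leq \delta.
  \]
  By Lemma~\ref{lem:Basic}(i),(ii) there is $v'_{<n}$ with
  $v_{\leq n} b_{<n} \sim_\delta v'_{\leq n} b'_{<n}$.
  Then $u_{\leq n} \sim_{s+\delta} v'_{\leq n}$, where
  $s + \delta < \eps$.
  Moreover $d(v_n',b_n) < 2^{-n}$, and for $i < n$,
  \[
    d(v_i',b_i) \leq d(v_i',b_i') + \delta
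    < d(v_i,b_i) + 2\eta < 2^{-i}.
  \]
  So $u_{\leq n}$ and $v'_{\leq n}$ are witnesses for the longer pair,
  proving the claim.

  \smallskip
  \emph{Compactness.}
  The claim also holds with $M$ and $N$ exchanged.
  Alternating between the two, we obtain sequences $(a_i)$ in $M$ and
  $(b_i)$ in $N$ such that every $(a_{<n},b_{<n})$ is good, where
  $(a_{2i})$ lists each member of a countable dense subset of $M$
  infinitely often, and $(b_{2i+1})$ does the same for $N$.
  By goodness, the conditions
  \[
    x_{<n} \sim_\eps y_{<n}, \quad
    d(x_n,a_n) \leq 2^{-n}, \quad
    d(y_n,b_n) \leq 2^{-n}
    \qquad (n \in \bN)
  \]
  form a finitely satisfiable partial type.
  It has countably many variables and parameters, so it is realised in
  $\fC$, by sequences which we now denote $(u_i)$ and $(v_i)$.

  \smallskip
  \emph{Cluster points.}
  By Lemma~\ref{lem:Basic}(i),(iii) and symmetry, $u_i \mapsto v_i$ is
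  a well defined injective $\fp(\eps)$-perturbation, uniformly
  continuous in both directions.
  As $\fC$ is complete, it extends to a homeomorphism
  \[
    f\colon \overline{\{u_i : i \in \bN\}}
    \longrightarrow \overline{\{v_i : i \in \bN\}},
  \]
  which is still a $\fp(\eps)$-perturbation because $\sim_\eps$ is
  preserved under limits.
  Since $d(u_i,a_i) \to 0$, the sequences $(u_i)$ and $(a_i)$ have the
  same cluster points (limits of subsequences) in $\fC$.
  These are exactly the points of $M$, because $M$ is closed and every
  tail of $(a_i)$ is dense in it.
  Likewise, the set of cluster points of $(v_i)$ is $N$.
  A homeomorphism taking each $u_i$ to $v_i$ maps the cluster points
  of $(u_i)$ onto those of $(v_i)$.
  Thus $f$ restricts to a bijective $\fp(\eps)$-perturbation
  $M \to N$.
\end{proof}

\begin{rmk}
  Any sequence of positive numbers tending to zero would serve in
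  place of $(2^{-i})$, since these errors are never added up.
  No assumption on the size of the language was used.
\end{rmk}

\section{Separable categoricity up to perturbation}
\label{sec:RN}

In this section $T$ is complete and its language is countable.
Thus $T$ has separable models, and all of them embed elementarily in
$\fC$.

\begin{dfn}
  The theory $T$ is \emph{$\fp$-$\aleph_0$-categorical} if any two of
  its separable models are $\fp$-isomorphic.
\end{dfn}

The next lemma adapts the argument of \cite[Lemma~3.4]{BY08}.
We put the displaced parameters into the auxiliary model together with
the realisation, so that both can be pulled back.

\begin{lem}
  \label{lem:Inside}
  Assume that $T$ is $\fp$-$\aleph_0$-categorical.
  Let $M \preceq \fC$ be separable, $\bar a \in M^m$,
  $\bar c \in \fC^n$ and $\eps > 0$.
  Then there are $\bar c',\bar a'$ in $M$ such that
  $\bar c \bar a \sim_\eps \bar c' \bar a'$ and
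  $d(\bar a',\bar a) \leq \eps$.
\end{lem}
\begin{proof}
  Take $\delta$ from Lemma~\ref{lem:Basic}(iii) for $r = \eps/2$ and
  $\eta = \eps$.
  Say that $\bar e \bar b$ is a \emph{solution} for
  $\bar w \in \fC^m$ if
  $\bar c \bar a \sim_{\eps/2} \bar e \bar b$ and
  $d(\bar b,\bar w) \leq \delta/2$.
  There is a countable set $A \subseteq \fC$, with closure
  $N \preceq \fC$, such that every $\bar w \in A^m$ which has a
  solution has one in $A$.
  Indeed, take the union of a chain of countable sets, adding at each
  step Tarski-Vaught witnesses and one solution for each $m$-tuple
  which has any.

  Let $f\colon M \to N$ be a bijective $\fp(\eps/2)$-perturbation, and
  choose $\bar w \in A^m$ with $d(\bar w,f(\bar a)) \leq \delta/2$.
  By Lemma~\ref{lem:Basic}(i),(ii), $f(\bar a)$ extends to a solution
  for $\bar w$.
  Hence $\bar w$ has a solution $\bar e \bar b$ in $A$, and
  $d(\bar b,f(\bar a)) \leq \delta$.
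  Let $\bar c' \bar a' = f^{-1}(\bar e \bar b)$.
  Then
  $\bar c \bar a \sim_{\eps/2} \bar e \bar b
  \sim_{\eps/2} \bar c' \bar a'$,
  and $d(\bar a',\bar a) \leq \eps$ by the choice of $\delta$.
\end{proof}

We need the same standard form of the omitting types theorem as is
used in \cite{BY08}.
For completeness we recall the usual Baire category proof
(compare \cite{BU07} and \cite[Section~3]{HMT}).

\begin{fct}
  \label{fct:Omit}
  Let $F \subseteq \tS_n(\bar a)$ be closed with empty interior.
  Then there is a separable $M \preceq \fC$ containing $\bar a$ such
  that $\{\bar b \in M^n : \tp(\bar b/\bar a) \notin F\}$ is dense in
  $M^n$.
\end{fct}
\begin{proof}
  Work in the compact space of types over $\bar a$ in the variables
  $(x_j)_{j \in \bN}$.
  Restriction to $n$ distinct variables is continuous and open, so
  each of the resulting preimages of $F$ is closed and nowhere dense.
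  For $k \geq 1$, and for $\varphi(\bar x,y)$ in a countable uniformly
  dense family of formulae over $\bar a$, the open set
  \[
    \bigcup_{j \geq k}
    \bigl[ \varphi(\bar x,x_j) < \inf_y \varphi(\bar x,y) + 1/k \bigr]
  \]
  is dense, since a basic open set constrains only finitely many
  variables.
  By Baire's theorem some type lies in all these open sets and in none
  of the preimages of $F$.
  Let $(e_j)$ realise it in $\fC$.
  By the Tarski-Vaught test, the closure $M$ of $\{e_j : j \in \bN\}$
  is an elementary substructure of $(\fC,\bar a)$.
  The formulae $d(x_i,y)$ show that every tail of $(e_j)$ is dense in
  $M$.
  So the $n$-tuples from $(e_j)$ with distinct indices are dense in
  $M^n$, and none of them has its type in $F$.
\end{proof}

\begin{thm}[Ben Yaacov]
  \label{thm:RN}
  For a complete countable theory $T$ and a perturbation system $\fp$
  for $T$, the following conditions are equivalent:
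  \begin{enumerate}
  \item $T$ is $\fp$-$\aleph_0$-categorical.
  \item The interior of $[p^{\fp(\eps)}(\bar x^\eps,\bar a^\eps)]$ in
    $\tS_n(\bar a)$ is non-empty, for all $n \in \bN$, all finite
    tuples $\bar a$, all $p \in \tS_n(\bar a)$ and all $\eps > 0$.
  \item Condition \textnormal{(ii)} holds for $n = 1$.
  \end{enumerate}
\end{thm}
\begin{proof}
  (i) $\Longrightarrow$ (ii).
  Let $p = \tp(\bar c/\bar a)$, and suppose that the closed set
  $F = [p^{\fp(\eps)}(\bar x^\eps,\bar a^\eps)]$ has empty interior.
  Take $M$ as in Fact~\ref{fct:Omit}, and then $\bar c',\bar a'$ in
  $M$ as in Lemma~\ref{lem:Inside}.
  Every $\bar b \in M^n$ with $d(\bar b,\bar c') \leq \eps$ has
  $\tp(\bar b/\bar a) \in F$, contrary to the choice of $M$.

  (ii) $\Longrightarrow$ (iii).
  This is a special case.

  (iii) $\Longrightarrow$ (i).
  A model containing $\bar a$ realises a type in each non-empty open
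  subset of $\tS_1(\bar a)$.
  Hence every model of $T$ is $\fp$-approximately
  $\aleph_0$-saturated, and Proposition~\ref{prp:Unique} applies to
  any two separable ones.
\end{proof}

\end{document}
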